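\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title[The structure of metrizable universal minimal flows]{A short proof of the structure theorem for metrizable universal minimal flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05; Secondary: 03E15, 22F50, 43A07}
\keywords{Polish group, universal minimal flow, extreme amenability, co-precompact subgroup}

\begin{document}

\begin{abstract}
Melleray, Nguyen Van Th\'e, and Tsankov showed that, in a metrizable universal minimal flow of a Polish group $G$, the stabilizer $G^*$ of a point with a $G_\delta$ orbit is co-precompact and extremely amenable, and that the flow is the completion of $G/G^*$. We give a short proof in which all three conclusions are read off from one separation lemma. We also observe that the same lemma yields the known fact that such a point exists.
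\end{abstract}

\maketitle

\section{Introduction}

Large groups can have small universal minimal flows. Pestov~\cite{P98} found that for the group of orientation-preserving homeomorphisms of the circle, this flow is the circle itself. Glasner and Weiss~\cite{GW} identified the one of $S_\infty$ as a space of linear orders, and Kechris, Pestov, and Todorcevic~\cite{KPT} obtained many more examples from structural Ramsey theory. Behind each of these computations lies a large extremely amenable subgroup. This note concerns the theorem of Melleray, Nguyen Van Th\'e, and Tsankov~\cite{MNT} that explains why.

Let $G$ be a Polish group. By a \emph{$G$-flow} we mean a continuous action of $G$ on a non-empty compact Hausdorff space, and by a \emph{$G$-map}, a continuous equivariant map. A flow is \emph{minimal} if all of its orbits are dense; by Zorn's lemma, every flow contains a minimal one. The \emph{universal minimal flow} $M(G)$ is the minimal flow, unique up to isomorphism, that has a $G$-map to every $G$-flow. A group is \emph{extremely amenable} if all of its minimal flows are singletons.

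Fix a compatible right-invariant metric $d_R \leq 1$ on $G$, and for non-empty $A, B \subseteq G$, put $d_R(A,B) = \inf\{d_R(a,b) : a \in A, b \in B\}$. For a closed subgroup $H$, the distance between cosets,
\[
d(gH, g'H) = d_R(gH, g'H) = \inf \{ d_R(v, 1_G) : vgH = g'H \},
\]
is a metric on $G/H$ that induces the quotient topology. Left translations are uniformly continuous for $d$, so $G$ acts on the completion $\widehat{G/H}$. One calls $H$ \emph{co-precompact} if this completion is compact, that is, if $(G/H, d)$ is totally bounded.

\begin{theorem}[Melleray--Nguyen Van Th\'e--Tsankov]
\label{t:main}
For a Polish group $G$, the two conditions below are equivalent:
\begin{enumerate}
\item \label{i:1} $M(G)$ is metrizable and one of its orbits is $G_\delta$;
\item \label{i:2} $M(G) \cong \widehat{G/G^*}$ for some closed subgroup $G^* \leq G$ that is co-precompact and extremely amenable.
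\end{enumerate}
\end{theorem}

The proof of \ref{i:1}$\Rightarrow$\ref{i:2} in \cite{MNT} has two stages. The first identifies $M(G)$ with the Samuel compactification $S(G/G^*)$, where $G^*$ is the stabilizer of a point of the $G_\delta$ orbit. The second shows, by a study of endomorphisms, that the $G^*$-fixed points of $M(G)$ form one orbit of the normalizer of $G^*$, and uses this to verify the oscillation stability criterion for extreme amenability from \cite{P06}. Zucker~\cite[Theorem~7.5]{Z21} extended the result to non-metrizable flows through his theory of maximally highly proximal flows. In that approach, the second stage is replaced by an identification of the fiber of $S(G) \to S(G/G^*)$ over the base point with $S(G^*)$; see also Bal~\cite{Bal}. The shortest earlier route that we know combines the first stage of \cite{MNT} with this fiber argument. A book-length introduction to the subject is \cite{Mel}.

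Here both stages are replaced by a single observation, Lemma~\ref{l:sep}, which turns two subsets of $G$ at positive distance into two subsets of $M(G)$ with disjoint closures. Applied to unions of cosets of $G^*$, it gives co-precompactness and $M(G) \cong \widehat{G/G^*}$. Applied to sets of visiting times in a minimal $G^*$-flow, it shows that this flow is a point. Neither application depends on the other. We need no Samuel compactification, no extension of functions from $G^*$ to $G$, no description of fixed points, and no criterion for extreme amenability other than the definition. The implication rests on two classical theorems, due to Ellis and to Effros. Both are also used in \cite{MNT}, and we invoke each of them once.

Two ingredients of the lemma are borrowed from the second stage of \cite{MNT}: taking the product of $M(G)$ with a flow of Lipschitz functions, and perturbing a sequence of group elements into the stabilizer. The fact that extensions of $M(G)$ have equivariant sections is standard, and it also underlies the fiber argument. The saving comes from using a whole section of the product flow where \cite{MNT} uses one fixed point. The section supplies a continuous function on $M(G)$, and it is available before anything is known about $G/G^*$.

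Section~\ref{s:sep} contains the lemma, and Section~\ref{s:stab} the proof of Theorem~\ref{t:main}. The existence of a $G_\delta$ orbit is now known to follow from metrizability, by work of Zucker~\cite{Z16} for closed subgroups of $S_\infty$ and of Ben Yaacov, Melleray, and Tsankov~\cite{BMT} in general. In Subsection~\ref{s:generic}, which is not needed for Theorem~\ref{t:main}, we recover this from the same lemma.

\section{Separation in the universal minimal flow}
\label{s:sep}

We first state the two classical results. For proofs, see \cite[Proposition~3.3]{U} and \cite[Theorem~3.2.4]{Gao}, respectively.

\begin{fact}[Ellis]
\label{f:ellis}
Every $G$-map $M(G) \to M(G)$ is an automorphism.
\end{fact}

\begin{fact}[Effros]
\label{f:effros}
Let $G$ act continuously on a Polish space. An orbit $G \cdot x_0$ is $G_\delta$ iff it is non-meager in itself, and in that case the map $G \to G \cdot x_0$, $g \mapsto g \cdot x_0$ is open.
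\end{fact}

As $G$ is metrizable, openness implies that whenever $g_n \cdot x_0 \to x_0$, there are $v_n \to 1_G$ with $v_n \cdot x_0 = g_n \cdot x_0$.

Let $L \subseteq [0,1]^G$ be the set of functions that are $1$-Lipschitz for $d_R$. It is closed, hence compact, and it is metrizable because its elements are determined by their values on a countable dense set. Since $d_R$ is right-invariant, $G$ acts on $L$ by $(g \cdot \gamma)(t) = \gamma(tg)$. The inequality
\[
|\gamma'(tg') - \gamma(tg)| \leq d_R(tg', tg) + |\gamma'(tg) - \gamma(tg)|
\]
shows that the action is jointly continuous, so $L$ is a $G$-flow.

\begin{lemma}
\label{l:sep}
Assume that $M(G)$ is metrizable. Let $x_0 \in M(G)$ and let $A, B \subseteq G$ be non-empty sets with $d_R(A,B) > 0$. Then there is a sequence $(g_n)_n$ in $G$ such that $g_n \cdot x_0 \to x_0$ and the sets
\begin{align*}
A' &= \{ g \cdot x_0 : g \in G \text{ and } g g_n \in A \text{ for infinitely many } n \}, \\
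B' &= \{ g \cdot x_0 : g \in G \text{ and } g g_n \in B \text{ for infinitely many } n \}
\end{align*}
have disjoint closures. If the orbit of $x_0$ is $G_\delta$, the $g_n$ can be chosen to fix $x_0$.
\end{lemma}

\begin{proof}
Let $\gamma = d_R(\,\cdot\,, A) \in L$ and let $Z$ be the orbit closure of $(x_0, \gamma)$ in $M(G) \times L$. Take a $G$-map $(\theta, \phi) \colon M(G) \to Z$. By Fact~\ref{f:ellis}, we can precompose it with $\theta^{-1}$ and so assume that $\theta$ is the identity. Then $(x_0, \phi(x_0)) \in Z$, so there are $g_n \in G$ with
\begin{equation}
\label{eq:lim}
g_n \cdot x_0 \to x_0 \quad \text{and} \quad g_n \cdot \gamma \to \phi(x_0).
\end{equation}
If the orbit of $x_0$ is $G_\delta$, Fact~\ref{f:effros} provides $v_n \to 1_G$ such that $v_n^{-1} g_n$ fixes $x_0$. In that case we replace $g_n$ by $v_n^{-1} g_n$, which preserves \eqref{eq:lim} by continuity of the action.

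The function $F(x) = \phi(x)(1_G)$ is continuous on $M(G)$, and for all $g \in G$,
\[
F(g \cdot x_0) = \phi(x_0)(g) = \lim_n d_R(g g_n, A).
\]
Hence $F = 0$ on $A'$, while $F \geq d_R(A,B) > 0$ on $B'$.
\end{proof}

\section{Stabilizers of generic points}
\label{s:stab}

In the next two propositions, $M(G)$ is metrizable, $x_0 \in M(G)$ has a $G_\delta$ orbit, and $G^*$ is the stabilizer of $x_0$, a closed subgroup of $G$. We therefore apply Lemma~\ref{l:sep} with $g_n \in G^*$.

\begin{prop}
\label{p:completion}
The subgroup $G^*$ is co-precompact, and the map $j \colon G/G^* \to M(G)$, $gG^* \mapsto g \cdot x_0$ extends to an isomorphism $\widehat{G/G^*} \to M(G)$.
\end{prop}

\begin{proof}
Let $P, Q \subseteq G/G^*$ be non-empty and let $A, B$ be their preimages in $G$, so that $d_R(A,B) = d(P,Q)$. For $g_n \in G^*$, we have $g g_n \in A$ iff $g \in A$, so $A' = j(P)$, and likewise $B' = j(Q)$. Lemma~\ref{l:sep} thus says that
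\begin{equation}
\label{eq:sep}
d(P,Q) > 0 \implies \overline{j(P)} \cap \overline{j(Q)} = \emptyset.
\end{equation}

If $G/G^*$ is not totally bounded, it contains a sequence $(p_n)_n$ whose mutual distances are bounded away from $0$. After passing to a subsequence, $j(p_n)$ converges, and the sets of even and of odd terms contradict \eqref{eq:sep}. So $\widehat{G/G^*}$ is compact.

By compactness of $M(G)$, we have $v \cdot x \to x$ uniformly in $x \in M(G)$ as $v \to 1_G$. Thus $j$ is uniformly continuous and extends to a $G$-map $\hat\jmath \colon \widehat{G/G^*} \to M(G)$, which is onto by minimality. Given $p \neq q$ in $\widehat{G/G^*}$, apply \eqref{eq:sep} to the traces on $G/G^*$ of the balls of radius $d(p,q)/3$ around $p$ and $q$ to get $\hat\jmath(p) \neq \hat\jmath(q)$. As a continuous bijection between compact Hausdorff spaces, $\hat\jmath$ is a homeomorphism.
\end{proof}

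\begin{prop}
\label{p:ea}
The group $G^*$ is extremely amenable.
\end{prop}

\begin{proof}
Suppose that $K$ is a minimal $G^*$-flow with two distinct points. By continuity of the action, they have open neighborhoods $U, W$ such that, for some $\delta > 0$, no $v \in G^*$ with $d_R(v, 1_G) < \delta$ moves a point of $U$ into $W$. Fix $y \in K$ and put
\[
A = \{ h \in G^* : h \cdot y \in U \}, \qquad B = \{ h \in G^* : h \cdot y \in W \}.
\]
Both sets are non-empty by minimality. For $a \in A$ and $b \in B$, the element $ba^{-1}$ moves $a \cdot y \in U$ into $W$, so $d_R(b,a) = d_R(ba^{-1}, 1_G) \geq \delta$.

Let $g_n \in G^*$ be given by Lemma~\ref{l:sep} and let $z \in K$ be a cluster point of $(g_n \cdot y)_n$. By minimality, $h \cdot z \in U$ for some $h \in G^*$. Then $h g_n \in A$ for infinitely many $n$, so $x_0 = h \cdot x_0 \in A'$. The same argument with $W$ gives $x_0 \in B'$, a contradiction.
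\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\ref{i:1}$\Rightarrow$\ref{i:2}. Combine Propositions~\ref{p:completion} and \ref{p:ea}.

\ref{i:2}$\Rightarrow$\ref{i:1}. The space $\widehat{G/G^*}$ is metric by construction. Its orbit $G/G^*$ is Polish, as is every quotient of a Polish group by a closed subgroup \cite[Section~2.2]{Gao}, and a Polish subspace of a metric space is $G_\delta$.
\end{proof}

\subsection{Existence of a generic point}
\label{s:generic}

The first assertion of Lemma~\ref{l:sep} holds for every $x_0$, and this is enough to produce a $G_\delta$ orbit. As in \cite{BMT}, we use Rosendal's criterion; see \cite[Proposition~3.2]{BMT} or \cite[Chapter~1]{Mel}.

\begin{fact}[Rosendal]
\label{f:rosendal}
Let $G$ act continuously on a Polish space $X$ with a dense orbit but no comeager orbit. Then there are a neighborhood $V$ of $1_G$ and a non-empty open $O \subseteq X$ such that every non-empty open subset of $O$ contains non-empty open sets $U, W$ with $(V \cdot U) \cap W = \emptyset$.
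\end{fact}

Implication \eqref{eq:mhp} below expresses that $M(G)$ is maximally highly proximal in the sense of \cite{Z21}, and the deduction from it follows the idea of Zucker~\cite{Z18}.

\begin{cor}[Ben Yaacov--Melleray--Tsankov]
A metrizable $M(G)$ always has a $G_\delta$ orbit.
\end{cor}

\begin{proof}
Suppose not. By Fact~\ref{f:effros}, no orbit is comeager. Take $V$ and $O$ from Fact~\ref{f:rosendal}. We may assume that $V = \{ v : d_R(v, 1_G) < \delta \}$, a symmetric set. For non-empty open $U, W \subseteq M(G)$, we claim that
\begin{equation}
\label{eq:mhp}
(V \cdot U) \cap W = \emptyset \implies \overline{U} \cap \overline{W} = \emptyset.
\end{equation}
Indeed, fix any $x_0 \in M(G)$. The sets $A = \{ g : g \cdot x_0 \in U \}$ and $B = \{ g : g \cdot x_0 \in W \}$ are non-empty and at distance at least $\delta$, so Lemma~\ref{l:sep} applies. Since $g_n \cdot x_0 \to x_0$ and $U$ is open, $A'$ contains $U \cap G \cdot x_0$, which is dense in $U$. Similarly $B'$ contains a dense subset of $W$, and \eqref{eq:mhp} follows.

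Starting from $O_0 = O$, choose non-empty open sets $U_n, O_{n+1} \subseteq O_n$ with $(V \cdot U_n) \cap O_{n+1} = \emptyset$. Then $(V \cdot U_n) \cap U_m = \emptyset$ for all $m \neq n$. Pick $y_n \in U_n$. After passing to a subsequence, $(y_n)_n$ converges, and the sets $\bigcup_n U_{2n}$ and $\bigcup_n U_{2n+1}$ contradict \eqref{eq:mhp}.
\end{proof}

\end{document}
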